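# Theta subgraphs decide which cycle orientation maps are bijections and which give the same torsor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuen proved that a geometric orientation of the cycles of a graph induces a bijection from spanning trees to break divisors. He asked which orientations of the cycles induce bijections, and when two such bijections give the same torsor for the Jacobian. We answer both questions, for all regular matroids. The map is bijective if and only if no theta subgraph is oriented cyclically. Two such bijections give the same torsor if and only if their signatures differ by a linear functional. We also extend the known bijectivity theorems for regular matroids from signs to odd integer weights, which produces new torsors.

## 1. Introduction

### 1.1 Setting

Let $M$ be a regular matroid on $E$, represented by a totally unimodular matrix with kernel $V$ and row space $V^*=V^\perp$. Let $\pi,\pi^*$ be the orthogonal projections of $\mathbb R^E$ onto $V,V^*$. Put
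$$\Lambda=V\cap\mathbb Z^E,\qquad \Lambda^*=V^*\cap \mathbb Z^E,\qquad L=\Lambda\oplus\Lambda^*.$$
The group $\operatorname{Jac}(M)=\mathbb Z^E/L$ has order $t(M)$, the number of bases.

Let $\mathcal J$ be the set of vectors with odd integer entries, modulo $2L$. The Jacobian acts simply transitively on $\mathcal J$ by $[x]\cdot[O]=[O+2x]$. Viewing orientations as vectors in $\{\pm1\}^E$ identifies $\mathcal J$ with the circuit–cocircuit reversal classes and their canonical action [BBY].

Signed circuits and signed cocircuits are the nonzero $\{0,\pm1\}$-vectors of minimal support in $V$ and $V^*$. We use the same letter for such a vector and its support, and identify $e\in E$ with a unit vector. For a basis $B$, the fundamental circuit $C(B,e)$ (for $e\notin B$) and cocircuit $D(B,e)$ (for $e\in B$) are signed to have entry $1$ at $e$.

A **signature** is a function $\sigma$ from signed circuits to odd integers with $\sigma(-C)=-\sigma(C)$. It is a **sign signature** if its values are $\pm1$. Sign signatures are the cycle orientation configurations of [Y] and the circuit signatures of [BBY, D]. A **cosignature** $\sigma^*$ is a signature of the dual matroid. Put
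$$a_\sigma(B)=\sum_{e\notin B}\sigma(C(B,e))\,e,\qquad b_{\sigma^*}(B)=\sum_{e\in B}\sigma^*(D(B,e))\,e .$$

More generally, a **partner** $b$ assigns to each basis $B$ a vector that is odd on $B$ and zero elsewhere. We study
$$\beta_{\sigma,b}(B)=a_\sigma(B)+b(B)$$
and its class $\bar\beta_{\sigma,b}(B)\in\mathcal J$. A bijective $\bar\beta_{\sigma,b}$ transports the action of $\operatorname{Jac}(M)$ to the bases. We call this action its **torsor**. Two bijections have the same torsor exactly when they differ by a translation.

For a connected graph $G$ of genus $g$ with a reference orientation, and a spanning tree $T$, put
$$\Psi_\sigma(T)=\sum_{e\notin T}\Big(\frac{1+s_e}2\,\mathrm{head}(e)+\frac{1-s_e}2\,\mathrm{tail}(e)\Big),\qquad s_e=\sigma(C(T,e)).$$
For a sign signature this is Yuen's *cycle orientation map*. Its values are then break divisors, and every class of $\operatorname{Pic}^g(G)$ contains exactly one break divisor [ABKS].

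### 1.2 The best previous results

Yuen's main theorem [Y] says that $\Psi_\sigma$ is bijective when $\sigma$ is *geometric*, that is, $\sigma(C)=\operatorname{sign}\langle\xi,C\rangle$ for a generic $\xi$. Backman, Baker and Yuen [BBY] extended this to geometric pairs $(\sigma,\sigma^*)$ on regular matroids.

Backman, Santos and Yuen [BSY] allowed sign signatures induced by generic single-element liftings and extensions, on any oriented matroid. For regular matroids these are Ding's *triangulating* signatures.

Ding [D] proved that $\bar\beta_{\sigma,b}$ is bijective whenever $\sigma$ is triangulating and $b$ is **dissecting**. In our notation, $b$ is dissecting if its nonzero entries are $\pm1$ and, for all bases $B\ne B'$, some signed circuit $K\subseteq B\cup B'$ satisfies
$$K_e\,(b(B)-b(B'))_e\ge0\quad\text{for all }e.$$
Together with its dual, Ding's theorem includes the Bernardi bijections.

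These are all sufficient conditions. The only converse I know is [BSY, Theorem B]. It says that $\sigma$ comes from a lifting if, for *every* generic lexicographic $\sigma^*$, every orientation in the image is $\sigma$-compatible. It does not decide whether one given map, such as $\Psi_\sigma$, is bijective. Equality of torsors was known in special cases, including planar Bernardi bijections and reversal of the first edge of an edge ordering [BW, Y]. Both classification problems are posed in [Y, §6].

### 1.3 New results

A **theta** is a set $\theta\subseteq E$ of nullity two that is the union of two intersecting circuits. In a graph it consists of three internally disjoint paths between two vertices $u_\theta,v_\theta$. A theta contains exactly three circuits, and they can be signed so that $C_1+C_2+C_3=0$ (Lemma 3). Fix such signs for each theta and put
$$\tau_\sigma(\theta)=\sigma(C_1)+\sigma(C_2)+\sigma(C_3).$$

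Call $\sigma$ **stable** if $\tau_\sigma(\theta)=\pm1$ for every theta. For a sign signature, call $\theta$ **cyclic** if $\tau_\sigma(\theta)=\pm3$.

Stability includes several familiar notions.

- Geometric signatures are stable. More generally, the stable sign signatures are exactly the triangulating ones, by Las Vergnas's criterion and [BSY].
- If no $\langle \xi,C\rangle$ is an integer, the *floor signature* $2\lfloor\langle\xi,C\rangle\rfloor+1$ is stable. This case is closely related to McDonough's periodic tiling [M].
- Stable cosignatures of a graph encode the nondegenerate degree-zero stability conditions $(n_W)$ of [PT, V]. The value on the bond directed into $W$ is $2n_W+|E(W,W^c)|-1$. Crepeau [C] constructed such conditions from triangulating cosignatures.

**Theorem A.** *Let $M$ be a regular matroid. Let $b$ be either a dissecting partner or $b_{\sigma^*}$ for a stable cosignature $\sigma^*$.*

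1. *For every stable signature $\sigma$, the map $\bar\beta_{\sigma,b}$ is bijective.*
2. *Conversely, if $\sigma$ is a sign signature and $\bar\beta_{\sigma,b}$ is bijective for this one partner $b$, then $\sigma$ is stable.*

Part 1 contains the bijectivity theorems above for regular matroids. Example 9 shows that it gives torsors that no pair of triangulating signatures gives. Part 2 solves Yuen's classification problem.

**Corollary B.** *Let $G$ be a connected graph. For every stable $\sigma$, the map $T\mapsto[\Psi_\sigma(T)]$ is a bijection onto $\operatorname{Pic}^g(G)$.*

*For a sign signature $\sigma$, the map $\Psi_\sigma$ is a bijection onto the break divisors if and only if no theta is cyclic. Moreover, for every sign signature and every polynomial $F$ of degree at most two on divisors, with quadratic part $F_2$,*
$$\sum_TF(\Psi_\sigma(T))=\sum_{\Delta\text{ break divisor}}F(\Delta)-2\sum_{\theta\text{ cyclic}}t(G/\theta)\,F_2(u_\theta-v_\theta).\tag{1}$$

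If $G$ consists of parallel edges, a sign signature is a tournament. Then (1) is the Kendall–Babington Smith formula for the number of cyclic triangles [KB], which motivated our proof of the converse.

Next we classify the torsors.

**Theorem C.** *For stable pairs $(\sigma_1,\sigma_1^*)$ and $(\sigma_2,\sigma_2^*)$, the following are equivalent.*

1. *They give the same torsor.*
2. *$\sigma_1-\sigma_2$ and $\sigma_1^*-\sigma_2^*$ are restrictions of linear functionals on $V$ and $V^*$.*
3. *$\tau_{\sigma_1}=\tau_{\sigma_2}$ and $\tau_{\sigma_1^*}=\tau_{\sigma_2^*}$.*

**Theorem D.** *Let $M$ be connected of corank $g$, and fix a stable cosignature. At most $g+1$ sign signatures give any one torsor.*

*For the cycle orientation maps of a simple $3$-connected graph $G$, a torsor attains this bound if and only if $G$ is planar and the torsor is the Bernardi torsor of a plane embedding.*

At the other extreme, Example 11 gives a geometric signature that shares its torsor with no other sign signature. This answers Yuen's question about antipodal cones negatively. Section 7 proves a single-pair converse of the main theorem of [BSY] for all oriented matroids.

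## 2. Preliminaries

We use the following standard facts and their duals [B+, O, S].

- **(F1)** The fundamental circuits of a basis form a $\mathbb Z$-basis of $\Lambda$.
- **(F2)** Every $z\in V$ is a nonnegative combination of signed circuits $C$ *conformal* to $z$, meaning $C_ez_e>0$ for all $e\in C$.
- **(F3)** A box with integer bounds that meets $V^*$ also meets $\Lambda^*$.
- **(F4)** (Minty's lemma.) Let $E=S\sqcup X\sqcup Y$, with signs prescribed on $S\neq\emptyset$. Then some signed circuit in $S\cup X$, or some signed cocircuit in $S\cup Y$, meets $S$ and has the prescribed sign at each of its elements in $S$.

Absolute values and inequalities of vectors are entrywise. We write $w(C)=\sum_{e\in C}w_e$.

**Lemma 1.** *Let $z=c+d\in\{0,\pm1\}^E$ with $c\in\Lambda$ and $d\in\Lambda^*$. Then each of $c,d$ agrees with $z$ on its own support.*

*Proof.* We have $\|c\|^2=\langle z,c\rangle\le\sum|c_e|\le\|c\|^2$, so equality holds throughout. The same argument applies to $d$. ∎

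The next lemma is a form of Hoffman's circulation theorem.

**Lemma 2.** *Let $\alpha,w\in\mathbb Z^E$ with $w\ge0$ and $\alpha\equiv w\pmod 2$. Suppose $|\langle\alpha,C\rangle|\le w(C)$ for every signed circuit $C$. Then $|\alpha-2d|\le w$ for some $d\in\Lambda^*$.*

*Proof.* By (F3), it suffices to show that the box with bounds $(\alpha\pm w)/2$ meets $V^*$. If it does not, separation gives $z\in V$ with $\langle\alpha,z\rangle+\sum w_e|z_e|<0$. The left side is additive over a conformal decomposition of $z$. So some signed circuit violates the hypothesis. ∎

**Lemma 3.** *A set $H$ of nullity two contains either exactly two circuits, which are disjoint, or exactly three, whose union is a theta. In the second case the signed circuits are the vectors $p_i-p_j$, where $p_1,p_2,p_3$ are nonzero $\{0,\pm1\}$-vectors with disjoint supports.*

We call the $p_i$ the **arms** of the theta.

*Proof.* Extend a maximal independent subset of $H$ to a basis. Let $C,C'$ be the fundamental circuits of the two remaining elements of $H$. By (F1), every signed circuit in $H$ is one of $\pm C,\pm C',\pm C\pm C'$. If $C$ and $C'$ are disjoint, there are no further circuits.

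Otherwise choose signs so that $C_h=C'_h\ne0$ for some $h$. Then $C+C'$ is not a signed circuit. The set $H\setminus h$ is dependent, so $C-C'$ must be one. Hence $C$ and $C'$ agree on their whole common support. Let $-p_3$ be this common part, and put $p_1=C+p_3$ and $p_2=C'+p_3$. ∎

**Lemma 4.** *Let $C$ be a signed circuit, and let $Z$ be a circuit of $M/C$ that is independent in $M$. Then $C\cup Z$ is a theta with $Z$ as an arm. Thus $C=C'+C''$, where $C',C''$ are signed circuits of this theta that contain $Z$ and meet $C$ in complementary parts.*

*Proof.* The set $C\cup Z$ has nullity two, so it contains a circuit $C'$ other than $C$. The nonempty set $C'\setminus C$ is dependent in $M/C$, so it equals $Z$. Since $Z$ is independent in $M$, the circuit $C'$ meets $C$. Now apply Lemma 3. ∎

## 3. Stable signatures give bijections

**Lemma 5.** *If $\sigma$ is stable, then for every basis $B$ and signed circuit $C$,*
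$$|\sigma(C)-\langle a_\sigma(B),C\rangle|\le|C\setminus B|-1 .$$

*Proof.* Induct on $k=|C\setminus B|\ge 1$. If $k=1$, then $C$ is fundamental and the left side is zero.

Let $k\ge2$, and let $r$ be the rank of $M$. The set $B\setminus C$ has $r-|C|+k$ elements, while $M/C$ has rank $r-|C|+1$. So $B\setminus C$ contains a circuit $Z$ of $M/C$.

Write $C=C'+C''$ as in Lemma 4. The sets $C'\setminus B$ and $C''\setminus B$ are nonempty and partition $C\setminus B$. Let their sizes be $k'$ and $k''$. Stability gives $|\sigma(C)-\sigma(C')-\sigma(C'')|=1$. By induction the left side is at most $(k'-1)+(k''-1)+1=k-1$. ∎

For bases $B,B'$, possibly equal, put
$$w=\mathbf 1_{E\setminus B}+\mathbf 1_{E\setminus B'},\qquad w^*=\mathbf 1_B+\mathbf 1_{B'},$$
so that $w_e+w^*_e=2$ for all $e$. If $\sigma$ is stable, Lemmas 5 and 2 give a vector $\alpha\equiv a_\sigma(B)-a_\sigma(B')\pmod{2\Lambda^*}$ with
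$$|\alpha|\le w,\qquad |\langle\alpha,C\rangle|\le w(C)-2\quad\text{for all signed circuits }C.\tag{2}$$
Dually, if $\sigma^*$ is stable, there is $\gamma\equiv b_{\sigma^*}(B)-b_{\sigma^*}(B')\pmod{2\Lambda}$ with
$$|\gamma|\le w^*,\qquad |\langle\gamma,D\rangle|\le w^*(D)-2\quad\text{for all signed cocircuits }D.\tag{3}$$

These reductions let us finish with a painting argument in the spirit of [D].

**Proof of Theorem A(1).** Since $|\mathcal J|=t(M)$, it suffices to prove injectivity. Let $B\ne B'$, and take $\alpha$ as in (2).

We first find a vector $\gamma\equiv b(B)-b(B')\pmod{2\Lambda}$ and a signed circuit $K$ with
$$|\gamma|\le w^*,\qquad K\subseteq B\cup B',\qquad K_e\gamma_e\ge0\ \text{ for all }e.\tag{4}$$
If $b$ is dissecting, take $\gamma=b(B)-b(B')$ and use the definition.

If $b=b_{\sigma^*}$, take $\gamma$ from (3), and let $S$ be its support. By parity, $S\supseteq B\triangle B'$ and $|\gamma|=w^*$ on $S$. Apply (F4) with the signs of $\gamma$ and with $Y=E\setminus(B\cup B')$. A cocircuit $D$ as in (F4) would have $\langle\gamma,D\rangle=w^*(D)$, contradicting (3). So (F4) gives the required $K$.

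Now suppose $\bar\beta_{\sigma,b}(B)=\bar\beta_{\sigma,b}(B')$. Then $z=(\alpha+\gamma)/2$ lies in $L\cap\{0,\pm1\}^E$. Wherever $z_e\ne0$, both entrywise bounds are tight:
$$\alpha_e=w_ez_e,\qquad\gamma_e=w^*_ez_e.\tag{5}$$

Write $z=c+d$ as in Lemma 1. If $c\neq0$, a signed circuit $C$ conformal to $c$ has $\langle\alpha,C\rangle=w(C)$ by (5). This contradicts (2). Hence $z\in\Lambda^*$ and $\langle K,z\rangle=0$.

Since $w^*>0$ on $K$, (4) and (5) give $K_ez_e\ge0$ for all $e$. So $z$ vanishes on $K$, and $\alpha=-\gamma$ there. On $K\cap(B\triangle B')$ we get $K_e\alpha_e=-1=-w_e$. On $B\cap B'$ we have $\alpha_e=w_e=0$. Thus $\langle\alpha,K\rangle=-w(K)$, again contradicting (2). ∎

## 4. A second-moment identity and the converse

In this section $\sigma$ is an arbitrary sign signature. Let $Q$ be a symmetric bilinear form on $\mathbb R^E$ with $Q(z,\cdot)=0$ for all $z\in V$. The arms of a theta are congruent modulo $V$, so $Q(p_i,p_j)$ does not depend on $i,j$. Call this number $Q(\theta)$.

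**Lemma 6.** *We have $\sum_Ba_\sigma(B)\in V$. There is a constant $\kappa$, independent of $\sigma$, such that*
$$\sum_BQ(a_\sigma(B),a_\sigma(B))=\kappa-8\sum_{\theta\text{ cyclic}}t(M/\theta)\,Q(\theta).$$

*Proof.* Given a circuit $C$ and $e\in C$, exactly $t(M/C)$ bases have $C$ as the fundamental circuit of $e$. So $\sum_Ba_\sigma(B)=\sum t(M/C)\sigma(C)C$, with one term for each pair $\pm C$. This lies in $V$.

Expand the quadratic sum in coordinates. The diagonal terms do not depend on $\sigma$. The other terms are indexed by a basis $B$ and distinct $e,f\notin B$. Group them by $H=B\cup\{e,f\}$, a spanning set of nullity two. Note that $H\setminus\{e,f\}$ is a basis exactly when $\{e,f\}$ meets every circuit in $H$.

Suppose $H$ contains two disjoint circuits $C,C'$. Then one of $e,f$ lies in each, and $H$ contributes $2\sigma(C)\sigma(C')Q(C,C')=0$.

Suppose $H$ contains a theta $\theta$, and put $s_{ij}=\sigma(p_i-p_j)$. Then $e,f$ lie in different arms $p_i,p_j$. If $p_k$ is the third arm, then
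$$a_\sigma(B)_e=s_{ik}(p_i)_e,\qquad a_\sigma(B)_f=s_{jk}(p_j)_f.$$
Hence $H$ contributes
$$2(s_{13}s_{23}+s_{12}s_{32}+s_{21}s_{31})\,Q(\theta)=\big(3-(s_{12}+s_{23}+s_{31})^2\big)\,Q(\theta).$$
This equals $-6Q(\theta)$ if $\theta$ is cyclic and $2Q(\theta)$ otherwise. Exactly $t(M/\theta)$ sets $H$ contain $\theta$. ∎

Next we show that the mixed terms vanish.

**Lemma 7.**

1. *For every cosignature $\sigma^*$, we have $\sum_BQ(a_\sigma(B),b_{\sigma^*}(B))=0$.*
2. *For every dissecting partner $b$, we have $\sum_B\langle\pi^*a_\sigma(B),\pi^*b(B)\rangle=0$.*

*Proof of 1.* The terms are $\sigma(C)\sigma^*(D)Q(e,f)$, indexed by triples $(B,e,f)$ with $e\notin B$ and $f\in B$. Here $C=C(B,e)$ and $D=D(B,f)$. Since $C\cap D\subseteq\{e,f\}$, orthogonality gives $C_f=-D_e$.

If $C_f\ne0$, pair the triple with $(B-f+e,f,e)$. Its circuit and cocircuit are $C_fC$ and $D_eD$. Since $C_fD_e=-1$, the two terms cancel.

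In the remaining terms $C$ and $D$ are disjoint. Fix a disjoint signed circuit $C$ and signed cocircuit $D$, and take any $e\in C$ and $f\in D$. The bases with $C(B,e)=\pm C$ and $D(B,f)=\pm D$ are the unions of $(C\setminus e)\cup f$ with a basis of $(M\setminus D)/C$. Their number does not depend on $e,f$. Each contributes $\sigma(C)\sigma^*(D)C_eD_fQ(e,f)$. Summing over $e,f$ gives a multiple of $Q(C,D)=0$.

*Proof of 2.* We may assume $V\ne0$. Consider the parallelotopes
$$P_B=\pi\big(b(B)+[-1,1]^{E\setminus B}\big)$$
inside the zonotope $\mathcal Z=\pi([-1,1]^E)$. The vectors $\pi e$, for $e\notin B$, form the basis of $V$ dual to the fundamental circuits. By (F1), all $P_B$ therefore have the same volume $\omega>0$.

For $B\ne B'$, the circuit $K$ in the definition of a dissecting partner satisfies $\langle K,z-z'\rangle\ge0$ for all $z\in P_B$ and $z'\in P_{B'}$. So the $P_B$ have disjoint interiors. The volume formula for zonotopes [Sh] gives $\operatorname{vol}\mathcal Z=\sum_B\operatorname{vol}P_B$. Hence the $P_B$ cover $\mathcal Z$.

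Fix a signed circuit $C$. For a full-dimensional polytope $P\subset V$, let $P^\pm$ be the face on which $\pm\langle C,\cdot\rangle$ is maximal. Define the Hadwiger-type functional
$$\Phi(P)=\int_{P^+}\|z\|^2-\int_{P^-}\|z\|^2,$$
using measure of dimension $\dim V-1$. For almost every $z$ in any hyperplane normal to $C$, and all small $\varepsilon>0$,
$$\mathbf 1_{P^+}(z)-\mathbf 1_{P^-}(z)=\mathbf 1_P(z-\varepsilon C)-\mathbf 1_P(z+\varepsilon C).$$
So $\Phi$ is additive under dissections. Since $\mathcal Z=-\mathcal Z$, we get $\sum_B\Phi(P_B)=\Phi(\mathcal Z)=0$.

The parallelotope $P_B$ has facets normal to $C$ only if $C(B,e)=\pm C$ for some $e$, which is then unique. These two facets are translates of one centrally symmetric set, with centres $\pi b(B)\pm C_e\pi e$. Their hyperplanes are at distance $2/\|C\|$, so each facet has measure $\omega\|C\|/2$. Thus $\Phi(P_B)=2\omega\|C\|\,C_e\langle\pi e,\pi b(B)\rangle$, and
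$$\sum_{(B,e):\,C(B,e)=\pm C}C_e\,\langle\pi e,\pi b(B)\rangle=0 .$$

Multiply by $\sigma(C)$ and sum over circuits. This gives $\sum_B\langle\pi a_\sigma(B),\pi b(B)\rangle=0$. Finally, $\langle a_\sigma(B),b(B)\rangle=0$ because the supports are disjoint, and the claim follows by subtraction. ∎

**Proof of Theorem A(2).** Take $Q(x,y)=\langle\pi^*x,\pi^*y\rangle$. An arm is an independent set, so it is not in $V$, and $Q(\theta)>0$. Put
$$W(\sigma)=\sum_{\theta\text{ cyclic}}t(M/\theta)Q(\theta).$$
Let $\sigma_0$ be a geometric signature. It is stable, so $\bar\beta_{\sigma_0,b}$ is bijective. Lemmas 6 and 7 give
$$\sum_B\|\pi^*\beta_{\sigma,b}(B)\|^2=\sum_B\|\pi^*\beta_{\sigma_0,b}(B)\|^2-8W(\sigma).\tag{6}$$

We claim that if $O=\beta_{\sigma,b}(B)$ and $O'=\beta_{\sigma_0,b}(B')$ have the same class in $\mathcal J$, then $\|\pi^*O\|=\|\pi^*O'\|$.

Suppose $b$ is dissecting, so $O,O'\in\{\pm1\}^E$. Write $(O-O')/2=c+d$ as in Lemma 1. Then $\langle O,d\rangle=\|d\|^2$, so
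$$\|\pi^*O'\|^2=\|\pi^*O-2d\|^2=\|\pi^*O\|^2.$$

Suppose $b=b_{\sigma^*}$ with $\sigma^*$ stable. Put $\alpha=a_\sigma(B)-a_{\sigma_0}(B')$, so that $|\alpha|\le w$, and take $\gamma$ from (3). Then $z=(\alpha+\gamma)/2$ lies in $L\cap\{0,\pm1\}^E$ and satisfies (5). Write $z=c+d$. A signed cocircuit $D$ conformal to $d$ would have $\langle\gamma,D\rangle=w^*(D)$, contradicting (3). So $d=0$ and $\pi^*O=\pi^*O'$. This proves the claim.

If $\bar\beta_{\sigma,b}$ is bijective, the claim shows that the two sums in (6) are equal. Hence $W(\sigma)=0$, and no theta is cyclic. ∎

**Proof of Corollary B.** Let $\partial e=\mathrm{head}(e)-\mathrm{tail}(e)$, and fix a vertex $q$. Let $\sigma^*$ be $+1$ on the bonds directed away from the side containing $q$. This is the geometric cosignature of any $\xi$ with $\partial\xi=\sum_v(v-q)$, so it is stable.

The partner $b=b_{\sigma^*}$ directs each spanning tree away from $q$. Every vertex except $q$ is then the head of exactly one tree edge. It follows that
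$$\Psi_\sigma(T)=\tfrac12\partial\beta_{\sigma,b}(T)+\text{const},$$
where the constant is independent of $T$ and $\sigma$. The map $\partial$ identifies $\mathbb Z^E/L$ with $\operatorname{Pic}^0(G)$. So both bijectivity statements follow from Theorem A and [ABKS].

For (1), let $Q$ be the symmetric form with $Q(x,x)=F_2(\partial x)/4$. Then $F(\Psi_\sigma(T))$ is $Q(\beta,\beta)$ plus an affine function of $\partial\beta$, where $\beta=\beta_{\sigma,b}(T)$. By Lemmas 6 and 7(1), the quantity
$$\sum_TF(\Psi_\sigma(T))+2\sum_{\theta\text{ cyclic}}t(G/\theta)F_2(u_\theta-v_\theta)$$
is independent of $\sigma$. Evaluate it at a geometric signature. ∎

**Example 8 (some hypothesis on the partner is needed).** Take two edges $e_1,e_2$ from $u$ to $v$, and a directed path $e_3,e_4$ from $u$ to $v$. Define

- $\sigma=1$ on $e_1-e_2$, $\ e_2-e_3-e_4$ and $e_3+e_4-e_1$;
- $\sigma^*=1$ on $e_3-e_4$, $\ e_1+e_2+e_4$ and $-e_1-e_2-e_3$.

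Neither is stable. The map $x\mapsto 2x_1+2x_2+x_3+x_4 \bmod 5$ vanishes on $L$, and we compute:

| basis | $e_3e_4$ | $e_1e_4$ | $e_1e_3$ | $e_2e_4$ | $e_2e_3$ |
|---|---|---|---|---|---|
| $\beta$ | $(-,+,-,+)$ | $(-,-,+,-)$ | $(+,-,+,+)$ | $(+,-,-,-)$ | $(+,+,+,-)$ |
| value mod 5 | 0 | 1 | 2 | 3 | 4 |

So $\bar\beta$ is bijective. We do not classify the bijective pairs in which both sides are unstable.

## 5. Classification of the torsors

We first compute how $a_\sigma$ changes under a basis exchange.

Let $I$ be a basis with one element removed, and let $D$ be the cocircuit complementary to the closure of $I$. The bases containing $I$ are $B_e=I\cup e$ for $e\in D$. After negating columns of the representing matrix, we may assume that all nonzero entries of $D$ are $1$.

For distinct $e,f\in D$, the circuit $C_{ef}=C(B_e,f)$ has entry $1$ at $f$ and $-1$ at $e$. For a signature $\sigma$, put $s(e,f)=\sigma(C_{ef})$ and $s(e,e)=0$. Define the alternating function
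$$\tau(e,h,f)=s(e,h)+s(h,f)+s(f,e).$$
For distinct $e,h,f$, the vector $C_{eh}+C_{hf}+C_{fe}\in V$ is supported in $I$, so it is zero. The three circuits lie in a set of nullity two, so they form a theta $\theta$, and $\tau(e,h,f)=\pm\tau_\sigma(\theta)$.

Outside $D$, the vector $a_\sigma(B_e)$ does not depend on $e$. At $h\in D$ its entry is $s(e,h)$. Hence
$$a_\sigma(B_e)-a_\sigma(B_f)=s(e,f)\,D+\sum_{h\in D\setminus\{e,f\}}\tau(e,h,f)\,h.\tag{7}$$

Now let $\sigma$ be stable, and fix $e\in D$. On $D\setminus e$, write $h\prec f$ if $\tau(e,h,f)=1$. For distinct $h,f,k$ we have
$$\tau(e,h,f)+\tau(e,f,k)+\tau(e,k,h)=\tau(h,f,k)=\pm1,$$
so $\prec$ is a linear order. List $D$ as $e_1=e,e_2,e_3,\dots$ in this order. The same identity gives $\tau(e_i,e_j,e_l)=1$ whenever $i<j<l$. In particular,
$$\tau(e_i,h,e_{i+1})=-1\quad\text{for all }h\in D\setminus\{e_i,e_{i+1}\}.\tag{8}$$

**Proof of Theorem C.** Define integer vectors
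$$u(B)=\tfrac12\big(a_{\sigma_1}(B)-a_{\sigma_2}(B)\big),\qquad u^*(B)=\tfrac12\big(b_{\sigma_1^*}(B)-b_{\sigma_2^*}(B)\big).$$
Condition 1 says that $u+u^*$ is constant modulo $L$.

We have $\langle u(B),C\rangle=(\sigma_1(C)-\sigma_2(C))/2$ for the fundamental circuits $C$ of $B$. These circuits form a basis of $V$, and every circuit is fundamental for some $B$. So condition 2 says that $u$ is constant modulo $\Lambda^*$ and $u^*$ is constant modulo $\Lambda$. Thus 2 implies 1. Clearly 2 also implies 3.

Consider adjacent bases $B=I\cup e$ and $B'=I\cup f$. Let $y(B,B')$ be the unique vector that vanishes on $B$ and is congruent to $u(B)-u(B')$ modulo $\Lambda^*$. Write $\tau_1,\tau_2$ for the alternating functions of $\sigma_1,\sigma_2$. By (7),
$$y(B,B')=\tfrac12\sum_{h\in D\setminus\{e,f\}}\big(\tau_1(e,h,f)-\tau_2(e,h,f)\big)\,h.$$
This is a $\{0,\pm1\}$-vector supported in $D$. Dually, $u^*(B)-u^*(B')$ is congruent modulo $\Lambda$ to a $\{0,\pm1\}$-vector $y^*(B,B')$ supported in $I$.

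Any two bases are joined by a sequence of exchanges. So condition 2 holds if all $y$ and $y^*$ vanish. In particular, 3 implies 2.

It remains to show that 1 implies 2. Assume 1, and put $z(B,B')=y(B,B')+y^*(B,B')$. Since $D\cap I=\emptyset$, this vector lies in $L\cap\{0,\pm1\}^E$. We claim that it lies in $\Lambda^*$.

Order $D$ as above using $\sigma_1$, starting from $e_1=e$. First consider a consecutive pair, and write $z(B_{e_i},B_{e_{i+1}})=c+d$ as in Lemma 1. By (8), this vector is nonpositive on $D$, and hence so is $c$. Since $\langle c,D\rangle=0$, the vector $c$ vanishes on $D$. It is therefore supported in the independent set $I$, so $c=0$.

Now let $f=e_j$. The vector
$$y^*(B_e,B_f)-\sum_{i<j}y^*(B_{e_i},B_{e_{i+1}})$$
lies in $\Lambda$ and is supported in $I$, so it is zero. The corresponding expression with $y$ lies in $\Lambda^*$. Therefore
$$z(B_e,B_f)\equiv\sum_{i<j}z(B_{e_i},B_{e_{i+1}})\equiv0\pmod{\Lambda^*},$$
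which proves the claim.

The same argument in the dual matroid gives $z(B,B')\in\Lambda$. Hence $z(B,B')=0$. Since $y$ and $y^*$ have disjoint supports, both vanish. ∎

**Example 9 (new torsors).** Let $G_n$, for $n\geq 3$, be a directed $n$-cycle with each edge replaced by two parallel edges $e_i,f_i$. Up to sign, its signed cycles are
$$Z_i=f_i-e_i,\qquad C_S=\sum_{i=1}^n e_i+\sum_{i\in S}Z_i\quad(S\subseteq\{1,\dots,n\}).$$
Its thetas correspond to the relations $C_{S\cup i}=C_S+Z_i$ with $i\notin S$.

Take $n=6$, and let $\rho(S)$ be the number of the pairs $\{1,2\},\{3,4\},\{5,6\}$ that $S$ meets. Put $\sigma(Z_i)=1$ and $\sigma(C_S)=2\rho(S)+1$. This signature is stable because $\rho(S\cup i)-\rho(S)\in\{0,1\}$. We have $C_{135}+C_{246}=C_{1234}+C_{56}$, while
$$\sigma(C_{135})+\sigma(C_{246})-\sigma(C_{1234})-\sigma(C_{56})=7+7-5-3=6 .$$

The left side is unchanged by adding a linear functional to $\sigma$. It is at most $4$ for every sign signature. It is also less than $4$ for every floor signature, whose values are within less than $1$ of a linear functional. By Theorem C, the torsor of $\Psi_\sigma$ comes from no pair of triangulating or floor signatures.

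## 6. How many sign signatures share a torsor

**Lemma 10.** *If $M$ is connected, a quadratic form $R$ on $V$ that vanishes on all signed circuits is zero.*

*Proof.* Induct on $|E|$. The case $|E|=1$ is trivial. Otherwise pick $e\in E$. By Tutte's theorem [O], $M/e$ or $M\setminus e$ is connected.

Suppose $M/e$ is connected. Forgetting the coordinate $e$ identifies $V$ with the corresponding space of $M/e$. Each signed circuit of $M/e$ comes from one of $M$, so $R=0$ by induction.

Suppose $M\setminus e$ is connected. By induction $R$ vanishes on the hyperplane $z_e=0$. So $R(z)=z_e\ell(z)$ for a linear form $\ell$ that vanishes on all circuits through $e$.

Let $C$ be a circuit avoiding $e$, and choose a circuit $C_1$ through $e$ that meets $C$. The set $C_1\setminus C$ is independent in $M$ and is a union of circuits of $M/C$. One of these contains $e$. Lemma 4 then writes $C$ as a sum of two signed circuits through $e$. Hence $\ell(C)=0$, and so $\ell=0$. ∎

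**Proof of Theorem D.** Fix a sign signature $\sigma$ that gives a bijection. By Theorems A and C, the sign signatures with the same torsor are exactly the functions $\sigma-2\langle x,\cdot\rangle$ with $x$ in the finite set
$$X=\{x\in V:\ \langle x,C\rangle\in\{0,\sigma(C)\}\text{ for all signed circuits }C\}.$$

*The bound.* On $X$ we have $\langle x,C\rangle^2=\sigma(C)\langle x,C\rangle$. By Lemma 10, the forms $\langle\cdot,C\rangle^2$ span all quadratic forms on $V$. So the restrictions of affine functions to $X$ are closed under multiplication. They include the constants and separate points, so they are all the functions on $X$. Thus $X$ is affinely independent and $|X|\le g+1$.

*Equality implies planarity.* Let $G$ be simple and $3$-connected, and suppose $|X|=g+1$. For each edge $e$, the graph $G-e$ is $2$-connected of genus $g-1$. By the preceding paragraph, the elements of $X$ induce at most $g$ different functionals on its cycle space.

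So there are $x_e^+,x_e^-\in X$ and $\lambda\ne0$ with $\langle x_e^+-x_e^-,z\rangle=\lambda z_e$ for all $z\in V$. Evaluating on a cycle through $e$ gives $\lambda=\pm1$, and we may assume $\lambda=1$.

Let $H$ be the directed graph on $X$ in which $e$ runs from $x_e^-$ to $x_e^+$. Every function on $X$ is affine, so the cut space of $H$ is $V$. Its dimension is $|X|-1$, so $H$ is connected. Thus $H$ is an abstract dual of $G$. By Whitney's planarity criterion and 2-isomorphism theorem [O], $G$ is planar and $H$ is its geometric dual.

A diagonal sign change that preserves $V$ is constant on each circuit, and hence on $E$. So the directions in $H$ are the standard dual directions, up to reversing all of them. Draw $G$ with $0\in X$ as the outer face. Then, up to one global sign, $\langle x,C\rangle$ is the winding number of $C$ around the face $x$.

By the definition of $X$, the signature $\sigma$ orients all cycles clockwise in this drawing or in its mirror image. By [Y, §5.1], the cycle orientation map of the all-clockwise signature is a Bernardi bijection.

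*Planar Bernardi torsors attain the bound.* The $g+1$ faces of a $2$-connected plane graph give $g+1$ distinct sign signatures whose maps are Bernardi bijections [Y, §5.1]. All Bernardi bijections of a plane graph have the same torsor [BW]. ∎

**Example 11 (an isolated geometric signature).** On $G_5$, put $\sigma(Z_i)=1$ and $\sigma(C_S)=\operatorname{sign}(|S|-5/2)$. This signature is geometric, since $C_\emptyset,Z_1,\dots,Z_5$ is a basis of $V$.

Let $x\in X$, and put $P=\{i:\langle x,Z_i\rangle=1\}$ and $h=\langle x,C_\emptyset\rangle$. Then $\langle x,C_S\rangle=h+|S\cap P|$ lies in $\{0,\pm1\}$ for all $S$, so $|P|\le2$. A three-element set $S$ disjoint from $P$ gives $h\ge0$. The choice $S=P$ gives $h+|P|\le0$. Hence $x=0$.

So no other sign signature has this torsor. Yuen [Y, §6] asked whether every full-dimensional cone of the geometric bijection fan shares its torsor with a cone adjacent to its antipode. This example shows that the answer is no.

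## 7. A converse for all oriented matroids

Now let $M$ be any oriented matroid, with an arbitrary sign signature $\sigma$ and sign cosignature $\sigma^*$. Call $O\in\{\pm1\}^E$ **compatible** if $\sigma$ and $\sigma^*$ equal $1$ on all signed circuits and cocircuits conformal to $O$. We use two known results.

- [BSY, Theorem A]: if $\sigma$ comes from a generic single-element lifting and $\sigma^*$ from a generic single-element extension, then $B\mapsto a_\sigma(B)+b_{\sigma^*}(B)$ is a bijection onto the compatible orientations.
- Las Vergnas's criterion [B+, Theorem 7.1.8]: $\sigma$ comes from a lifting if and only if the signature it induces on each $U_{1,3}$ minor does. The dual statement holds for $\sigma^*$.

Signatures pass to minors because each signed circuit or cocircuit of $M\setminus e$ or $M/e$ is the restriction of a unique one of $M$.

**Theorem E.** *The number $N(M)$ of compatible orientations is at most $t(M)$. Equality holds if and only if $\sigma$ comes from a generic lifting and $\sigma^*$ from a generic extension. In particular, the conclusion of [BSY, Theorem A] holds for a given pair only if its hypothesis does.*

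*Proof.* We use an induction of Sauer–Shelah type. The empty matroid has $N=t=1$. If $e$ is a loop or a coloop, its sign is forced, and removing it changes neither $N$ nor $t$. For any other $e$, we claim
$$N(M)\le N(M\setminus e)+N(M/e).\tag{9}$$

Let $O'$ be an orientation of $E\setminus e$ that has a compatible extension to $E$. If $O'$ is incompatible in $M/e$, then some signed circuit $C\ni e$ with $\sigma(C)=-1$ is conformal to $O'$ away from $e$. This rules out the extension with sign $C_e$. Dually, if $O'$ is incompatible in $M\setminus e$, some signed cocircuit $D\ni e$ rules out the sign $D_e$.

If both occurred, orthogonality would give $C_e=-D_e$, and no extension would remain. So $O'$ is compatible in at least one of the two minors. If it has two compatible extensions, it is compatible in both. This proves (9).

Since $t(M)=t(M\setminus e)+t(M/e)$, induction gives $N(M)\le t(M)$. It also shows that equality for $M$ forces equality for every minor.

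Reorient a $U_{1,3}$ minor so that its signed circuits are $e_i-e_j$. A sign signature on it is a tournament on three points. A transitive tournament is geometric, so it comes from a lifting. For a cyclic tournament, only the two constant orientations satisfy the circuit condition, and the cocircuit condition excludes one of them. In that case $N=1<3=t$.

By Las Vergnas's criterion, equality therefore forces $\sigma$ to come from a lifting. The lifting is generic because $\sigma$ never vanishes. The argument for $\sigma^*$ is dual. The converse is [BSY, Theorem A]. ∎
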